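\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\psrk}{\operatorname{psrk}}
\newcommand{\GL}{\operatorname{GL}}

\title[Pseudoreflection Actions]{Pseudoreflection Actions in Finite Morley Rank: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkman and Borovik showed that a connected group $G$ of finite Morley rank with a definable, faithful and irreducible action on a connected abelian group $V$ is the general linear group of $V$, provided that the pseudoreflection rank or the Pr\"ufer $2$-rank of $G$ equals the Morley rank of $V$. We give a short proof which treats all ranks and all characteristics together and uses no classification theorem. The vector space structure on $V$ is constructed directly, from the observation that an element of $G$ which fixes one non-zero element of $V$ fixes infinitely many.
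\end{abstract}

\maketitle

\section{Introduction}

In a group of finite Morley rank, every definable set $X$ has a dimension $\rk(X)$, which behaves much like the dimension of a constructible subset of an algebraic group. Such groups enter model theory as binding groups, so they come with an action, and the study of these actions soon leads to actions on abelian groups. One would like the abelian group to be a vector space over an algebraically closed field. When it has prime exponent, the main difficulty is to find the scalars.

Borovik and Cherlin \cite[Problem 17]{borche} proposed the following setting. Let $G$ act definably and faithfully on an abelian group $V$. A non-trivial connected definable abelian subgroup $R\leqslant G$ is a \emph{pseudoreflection subgroup} if $V=[V,R]\oplus C_V(R)$ and $[V,R]\setminus\{0\}$ is a single $R$-orbit. They asked whether a connected irreducible group with such a subgroup must be $\GL(V)$; see \cite{bordel} for a discussion.

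Write $\psrk(G)$, the \emph{pseudoreflection rank}, for the largest size of a set of pairwise commuting pseudoreflection subgroups of $G$. Berkman and Borovik answered the question when this number is as large as possible.

\begin{theorem}[{\cite[Theorem 1.2]{bb}}]\label{main}
Suppose that $G$ and $V\neq 0$ are connected groups of finite Morley rank, that $V$ is abelian, and that $G$ has a definable, faithful and irreducible action on $V$. If\/ $\psrk(G)=\rk(V)=n$, then $V$ has a definable structure of an $n$-dimensional vector space over an algebraically closed field $F$ for which $G=\GL_F(V)$.
\end{theorem}

The statement in \cite{bb} also asks for a pseudoreflection subgroup $R$ with $\rk[V,R]=1$. This follows from the other hypotheses (Lemma~\ref{decomposition}), so we have left it out. The second characterisation in \cite{bb} is a consequence of the first.

\begin{theorem}[{\cite[Theorem 1.4]{bb}}]\label{prufer}
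Theorem~{\rm\ref{main}} remains true with the Pr\"ufer $2$-rank of $G$ in place of\/ $\psrk(G)$.
\end{theorem}

These results are one stage in the work of Berkman and Borovik on generically multiply transitive actions \cite{bb22,bb24}. To our knowledge, the proof in \cite{bb} has been the only one. In ranks $1$ and $2$ it relies on Hrushovski's classification of actions on strongly minimal sets and on a theorem of Deloro \cite{deloro}. In characteristic $2$ it relies on the classification of simple groups of even type \cite{abc}. In odd characteristic it studies a minimal counterexample by means of signaliser functors, strong embedding and the Generic Identification Theorem \cite{git}.

The purpose of this paper is to prove Theorem~\ref{main} without any of these tools. From model theory we need only the basic properties of rank, the uniform bound on finite sets in a definable family, and Macintyre's theorem on fields.

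The argument runs as follows. The pseudoreflection subgroups split $V$ into $n$ summands, each the additive group of a field, and elements of $G$ become matrices whose entries are additive maps (Section~\ref{prelim}). The fixed subgroup of every such matrix is trivial or infinite. We show that this property survives when a row is replaced by zero. After $n-1$ rows have been removed, it says that the remaining diagonal entry is a scalar (Section~\ref{fixed}). This makes $G$ a linear group containing all invertible diagonal matrices, and such a group is easily identified (Section~\ref{linear}). Theorem~\ref{prufer} is deduced in Section~\ref{torus}.

Several ingredients come from earlier work. The two lemmas of Section~\ref{prelim} and the weight decomposition in Section~\ref{torus} have counterparts in \cite{bb}, and are proved again here. Lemma~\ref{elements} combines two familiar devices: the growing kernels of the powers of an endomorphism, as in the proof of Zilber's Field Theorem \cite[Theorem 9.1]{bn}, and the identity $(1-g)^{p^k}=1-g^{p^k}$, applied to $p$-elements in \cite[Section 3.2]{bb22}. The last step of Section~\ref{linear} is an easy case of Borevich's description of the overgroups of the diagonal group \cite{borevich}. The part we believe to be new is the passage from Lemma~\ref{elements} to Proposition~\ref{corner}.

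\section{Background Material}

Our general references are \cite{abc,bn}. Definability refers to one fixed structure of finite Morley rank. An action on $V$ is \emph{irreducible} if $0$ and $V$ are the only definable invariant subgroups. Endomorphisms are written on the left, and $C_V(s)=\ker(1-s)$ for any endomorphism $s$ of $V$.

We use the following properties of rank freely. A non-empty definable set has rank $0$ exactly when it is finite. The rank of the domain of a definable homomorphism is the sum of the ranks of its kernel and image. Definable homomorphic images and finite sums of connected abelian groups are connected. A proper definable subgroup of a connected group has smaller rank. In particular, we have the following.

\begin{fact}\label{rankone}
Let $\Gamma$ and $L$ be abelian groups of rank $1$, with $L$ connected. A definable homomorphism $\Gamma\to L$ either vanishes on the connected component $\Gamma^\circ$, or has finite kernel and maps $\Gamma^\circ$ onto $L$.
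\end{fact}

The next statement is one of the axioms of a ranked universe \cite[Section 4.1]{bn}. It holds in every group of finite Morley rank \cite{poizat}.

\begin{fact}\label{bound}
In a uniformly definable family of sets, the finite members have bounded cardinality.
\end{fact}

\begin{fact}[Macintyre, {\cite[Theorem 8.1]{bn}}]\label{macintyre}
Every infinite field of finite Morley rank is algebraically closed.
\end{fact}

We also need two textbook statements about the Zariski topology on $\GL_n(F)$, where $F$ is algebraically closed.

\begin{fact}[{\cite[Sections 7.5, 9, 10]{hum}}]\label{algebraic}
{\rm (a)} A subgroup generated by closed connected subgroups is closed and connected.

{\rm (b)} The Lie algebra of a closed subgroup $H$ is a subspace of $M_n(F)$ of dimension $\dim H$. It is closed under $[x,y]=xy-yx$, contains the Lie algebras of the closed subgroups of $H$, and is invariant under conjugation by the normaliser of $H$.
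\end{fact}

The last fact, a special case of Zilber's Field Theorem, is used only for Theorem~\ref{prufer}.

\begin{fact}[Zilber, {\cite[Theorem 9.1]{bn}}]\label{zilber}
Suppose that a connected abelian group $A$ acts definably and non-trivially on a connected abelian group $W$ of rank $1$. Then $W$ is definably the additive group of an algebraically closed field $K$, on which $A$ acts through multiplications by elements of $K^*$.
\end{fact}

\section{Some Preliminary Results}\label{prelim}

The two lemmas of this section hold for any definable faithful action of $G$ on a connected abelian group $V$ of rank $n$.

\begin{lemma}\label{field}
Let $R$ be a pseudoreflection subgroup, let $L=[V,R]$, and let $e$ be the projection of $V$ onto $L$ along $C_V(R)$. Then $L$ and $e$ are definable, and $L$ is infinite and connected. The endomorphisms of $L$ which commute with $R$ form a definable algebraically closed field $F$, over which $L$ has dimension $1$, and
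\[
R=\{\,(1-e)+\lambda e \mid \lambda\in F^*\,\}.
\]
\end{lemma}

\begin{proof}
Since $R\neq1$ acts faithfully, we can pick $0\neq w\in L$. Then $L=Rw\cup\{0\}$ is definable, and hence so is $e$. The group $L=eV$ is connected and non-zero, so it is infinite.

As $R$ is abelian, the ring $F$ contains $R|_L$. An element of $F$ is determined by its value at $w$, and this value is $0$ or $rw$ for some $r\in R$. Therefore $F=R|_L\cup\{0\}$. Thus $F$ is a definable field, in definable bijection with $L$ via $\lambda\mapsto\lambda w$, and Fact~\ref{macintyre} applies. The description of $R$ follows because $R$ fixes $(1-e)V$ pointwise.
\end{proof}

\begin{lemma}\label{decomposition}
Let $R_1,\dots,R_m$ be distinct, pairwise commuting pseudoreflection subgroups, with $L_i$, $e_i$, $F_i$ as in Lemma~{\rm\ref{field}}. Then $e_ie_j=0$ for $i\neq j$, and $m\leqslant n$. If $m=n$, then $V=L_1\oplus\dots\oplus L_n$ and every $L_i$ has rank $1$.
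\end{lemma}

\begin{proof}
Let $i\neq j$. The group $R_j$ preserves $L_i$ and $C_V(R_i)$, so it commutes with $e_i$. Hence $e_i$ preserves $L_j$ and $C_V(R_j)$, so it commutes with $e_j$.

Suppose that $e_ie_j\neq0$. Then $L_i\cap L_j$ is non-zero and invariant under both $R_i$ and $R_j$, so $L_i=L_j$ by transitivity. This gives $e_j=e_ie_j=e_je_i=e_i$. Now $R_j$ fixes $(1-e_i)V$ pointwise and acts on $L_i$ by elements of $F_i^*$, so $R_j\leqslant R_i$. By symmetry $R_i=R_j$, a contradiction.

It follows that the sum of the infinite groups $L_i$ is direct. The remaining claims follow by comparing ranks, since $V$ is connected.
\end{proof}

\medskip\noindent
{\bf Standing assumptions.} Until the end of Section~\ref{linear}, the hypotheses of Theorem~\ref{main} are in force. We fix $R_1,\dots,R_n$ and $L_i$, $e_i$, $F_i$ as in Lemma~\ref{decomposition}, and put $T=R_1\cdots R_n$. Note that $R_i$ fixes $L_j$ pointwise for $j\neq i$, and commutes with every $e_j$.

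\section{Fixed Points}\label{fixed}

\begin{definition}
A definable endomorphism $s$ of $V$ is \emph{admissible} if $C_V(s)$ is either trivial or infinite.
\end{definition}

The Frobenius map of an algebraically closed field of characteristic $p$ is not admissible. The next lemma shows that elements of $G$ cannot behave in this way.

\begin{lemma}\label{elements}
Every element of $G$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $g\in G$ and that $C_V(g)$ has finite order $c>1$. Then $V$ has an element of some prime order $p$, so $pV=0$ by irreducibility.

The endomorphism $1-g$ has finite kernel, so it is surjective, as $V$ is connected. Hence the kernel of $(1-g)^m$ has order $c^m$ for every $m\geqslant1$. Since $(1-g)^{p^k}=1-g^{p^k}$, we obtain
\[
|C_V(g^{p^k})|=c^{p^k}\qquad\text{for all } k\geqslant 0.
\]
This contradicts Fact~\ref{bound} for the family $\{C_V(x)\mid x\in G\}$.
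\end{proof}

To make use of this, we need an observation about pairs of homomorphisms in rank $1$.

\begin{lemma}\label{pencil}
Let $\Gamma$ be a definable abelian group of rank $1$, and let $\phi,\psi\colon\Gamma\to L_i$ be definable homomorphisms, with $\ker\phi$ finite. Assume that $\ker(\phi-\lambda\psi)$ is trivial or infinite for every $\lambda\in F_i^*$. Then $\psi=\mu\phi$ for some $\mu\in F_i$, and $\phi$ is injective.
\end{lemma}

\begin{proof}
If $\phi-\lambda\psi$ vanished on $\Gamma^\circ$ for two values of $\lambda$, then so would $\psi$ and $\phi$, which is impossible. So we can fix $\lambda\in F_i^*$ such that $\theta=\phi-\lambda\psi$ does not vanish on $\Gamma^\circ$. By Fact~\ref{rankone}, $\theta(\Gamma^\circ)=L_i$ and $\ker\theta$ is finite, hence trivial by assumption. Thus $\theta$ is injective on $\Gamma$ and already surjective on $\Gamma^\circ$, which forces $\Gamma=\Gamma^\circ$.

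If $\psi=0$, take $\mu=0$. Otherwise $\ker\psi$ is finite, and we can choose $v\in\Gamma$ outside $\ker\phi\cup\ker\psi$. Then $\phi v=\nu\psi v$ for some $\nu\in F_i^*$. The kernel of $\phi-\nu\psi$ is non-trivial, hence infinite, hence equal to $\Gamma$, and we take $\mu=\nu^{-1}$.

In either case $\theta=(1-\lambda\mu)\phi$. As $\theta$ is injective, so is $\phi$.
\end{proof}

The elements of $R_i$ are the maps $(1-e_i)+\lambda e_i$ with $\lambda\neq0$. We now show that admissibility extends to the missing value $\lambda=0$.

\begin{lemma}\label{row}
Let $s$ be a definable endomorphism of $V$. If $rs$ is admissible for every $r\in R_i$, then $(1-e_i)s$ is admissible.
\end{lemma}

\begin{proof}
Write $e=e_i$ and $r_\lambda=(1-e)+\lambda e$ for $\lambda\in F_i$. Let $\Gamma$ be the kernel of $(1-e)(1-s)$. This map takes values in $(1-e)V$, which has rank $n-1$, so $\rk(\Gamma)\geqslant1$. Define $\phi,\psi\colon\Gamma\to L_i$ by
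\[
\phi v=ev,\qquad \psi v=esv.
\]
The equation $r_\lambda sv=v$ is equivalent to the pair of equations $(1-e)sv=(1-e)v$ and $\lambda esv=ev$. The first of these says that $v\in\Gamma$. Therefore
\[
C_V(r_\lambda s)=\ker(\phi-\lambda\psi)\qquad\text{for every }\lambda\in F_i.
\]
For $\lambda\neq0$ this group is trivial or infinite by assumption. For $\lambda=0$ we get $C_V((1-e)s)=\ker\phi$. If the latter is finite, then $\rk(\Gamma)\leqslant\rk(L_i)=1$, so Lemma~\ref{pencil} applies and gives $\ker\phi=0$.
\end{proof}

\begin{proposition}\label{corner}
For every $g\in G$, the restriction of $e_1g$ to $L_1$ belongs to $F_1$.
\end{proposition}

\begin{proof}
Put $\pi_k=e_1+\dots+e_k$. We show, for $k=n,n-1,\dots,1$, that $\pi_kg$ is admissible for all $g\in G$. For $k=n$ this is Lemma~\ref{elements}. Suppose it holds for some $k\geqslant2$, and let $g\in G$. Then $r\pi_kg=\pi_k(rg)$ is admissible for every $r\in R_k$. By Lemma~\ref{row}, so is $(1-e_k)\pi_kg=\pi_{k-1}g$.

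Now fix $g\in G$, and let $\psi$ be the restriction of $e_1g$ to $L_1$. For $\lambda\in F_1^*$ we have $\lambda e_1g=\pi_1(rg)$ with $r=(1-e_1)+\lambda e_1\in R_1$, so $\lambda e_1g$ is admissible. Its fixed points lie in $L_1$, where they form the kernel of $1-\lambda\psi$. Lemma~\ref{pencil}, with $\Gamma=L_1$ and $\phi$ the identity map, gives $\psi\in F_1$.
\end{proof}

\section{Linearity and Identification}\label{linear}

Write $L=L_1$, $e=e_1$ and $F=F_1$. We first extend the action of $F$ from $L$ to $V$.

\begin{lemma}\label{space}
The group $V$ has a definable structure of an $n$-dimensional $F$-vector space on which $G$ acts linearly. The $L_i$ are lines, and in a basis adapted to them $T$ is the group of all invertible diagonal matrices.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_m\in G$ so that the connected group $g_1L+\dots+g_mL$ has the largest possible rank. This group contains every $gL$, so it is $G$-invariant and equals $V$. Also,
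\[
N=\{\,v\in V\mid egv=0\text{ for all }g\in G\,\}
\]
is a definable $G$-invariant subgroup which does not contain $L$. Hence $N=0$.

For $\lambda\in F$ and any finite sum with $h_j\in G$ and $w_j\in L$, set
\[
\lambda\cdot\sum_j h_jw_j=\sum_j h_j(\lambda w_j).
\]
To see that this is well defined, suppose that $\sum_j h_jw_j=0$. By Proposition~\ref{corner}, each map $egh_j$ commutes with $\lambda$ on $L$. So for all $g\in G$,
\[
eg\sum_j h_j(\lambda w_j)=\lambda\, eg\sum_j h_jw_j=0,
\]
and $\sum_j h_j(\lambda w_j)\in N=0$. The vector space axioms and the linearity of $G$ are immediate from the formula. The scalar multiplication is definable, and $V$ is finite-dimensional, because $V=g_1L+\dots+g_mL$. Since $\rk(F)=1$, the dimension is $\rk(V)=n$.

Each $L_i=[V,R_i]$ is a non-zero subspace, and $V$ is their direct sum, so each is a line. The group $R_i$ acts linearly on $L_i$, is transitive on its non-zero vectors, and fixes the other lines pointwise. This gives the description of $T$.
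\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Lemma~\ref{space} we have $T\leqslant G\leqslant\GL_n(F)$, where $T$ is the diagonal group. Let $H$ be the normal subgroup of $G$ generated by the $G$-conjugates of $T$. By Fact~\ref{algebraic}, $H$ is Zariski closed, and its Lie algebra $\mathfrak h$ contains all diagonal matrices and is invariant under conjugation by $G$.

The group $T$ acts on the matrix units $E_{ij}$ with $i\neq j$ through the characters $t\mapsto t_i/t_j$, which are non-trivial and pairwise distinct. Hence $\mathfrak h$ is spanned by the matrix units it contains. If $E_{ij},E_{jk}\in\mathfrak h$, then $E_{ik}\in\mathfrak h$, since $E_{ik}$ is diagonal when $i=k$ and equals $[E_{ij},E_{jk}]$ otherwise. So $\mathfrak h$ is closed under matrix multiplication.

As $\mathfrak h$ contains every $E_{ii}$, an $\mathfrak h$-invariant subspace of $V$ is a sum of some of the lines $L_i$. Thus there are only finitely many such subspaces, and they are definable. The group $G$ permutes them and is connected, so it preserves each of them. By irreducibility, they are just $0$ and $V$.

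For each $j$, the subspace $\mathfrak hL_j$ is non-zero and $\mathfrak h$-invariant, so it equals $V$. But it is the sum of those $L_i$ for which $E_{ij}\in\mathfrak h$. Therefore $\mathfrak h=M_n(F)$ and $\dim H=n^2$. Since $\GL_n(F)$ is connected of dimension $n^2$, we conclude that $H=G=\GL_n(F)$.
\end{proof}

\section{Pr\"ufer 2-rank}\label{torus}

\begin{proof}[Proof of Theorem~{\rm\ref{prufer}}]
Let $n=\rk(V)$, and let $S\leqslant G$ be a direct product of $n$ quasicyclic $2$-groups. By Theorem~\ref{main} and Lemma~\ref{decomposition}, it suffices to find $n$ pairwise commuting pseudoreflection subgroups.

First we show that $V$ has no involutions, arguing as in \cite[Section 3.2]{bb22}. Otherwise $2V=0$ by irreducibility, and $1-x$ is nilpotent for each $x\in S$. The connected groups $(1-x)^jV$ then decrease in rank until they reach $0$, so $(1-x)^n=0$ and $x^{2^n}=1$. This is impossible, as $S$ has unbounded exponent. Hence multiplication by $2$ is injective on $V$, and so bijective.

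The group $E=\{x\in S\mid x^2=1\}$ has order $2^n$. Write $V=V_1\oplus\dots\oplus V_k$ as the sum of its non-zero weight spaces. These are definable and connected, so $k\leqslant n$. On the other hand, the weights embed $E$ in $\{\pm1\}^k$. Hence $k=n$, each $V_i$ has rank $1$, and $E$ acts non-trivially on each $V_i$.

Let $A$ be the smallest definable subgroup containing $S$. It is abelian, so it preserves each $V_i$, and it is connected because $S$ is divisible. By Fact~\ref{zilber}, $V_i\cong K_i^+$ for algebraically closed fields $K_i$ of rank $1$, and $A\leqslant K_1^*\times\dots\times K_n^*$. For every $m$, this product has at most $2^{mn}$ elements of order dividing $2^m$, and $S$ has exactly that many. So $S$ contains all $2$-elements of the product, and each $A\cap K_i^*$ is infinite. Since $K_i^*$ is connected of rank $1$, it lies in $A$. The groups $K_1^*,\dots,K_n^*$ are the required pseudoreflection subgroups.
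\end{proof}

\end{document}
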